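\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\renewcommand\phi\varphi
\newcommand\eps\varepsilon
\newcommand\reals{\mathbb R}
\newcommand\complexes{\mathbb C}
\newcommand\set[2]{\{#1\mid #2\}}
\newcommand\norm[1]{\lVert #1\rVert}
\newcommand\TT{\mathcal T}
\DeclareMathOperator\re{Re}
\DeclareMathOperator\dist{dist}

\begin{document}

\title{Coinductive Proof Principles Without Contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kozen's coinduction rule says that a nonempty closed property preserved by an
affine map $\tau(e)=a+Re$ holds of the fixpoint, provided $R$ has spectral
radius less than $1$. We determine how far this hypothesis can be weakened. For
a disjunction of $k$ closed convex properties, it is enough that no point of
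the spectrum of $R$ be the reciprocal of an eigenvalue of a $k\times k$
substochastic matrix. Kozen's hypothesis is the limiting case $k=\infty$. The
condition is sufficient in every Banach space, and on spaces of bounded
measurable functions it is necessary for every operator. We also give a rule
for monotone maps that covers unbounded expectations.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Coinduction lets one prove a property of a recursively defined process by
checking a single unwinding of the recursion. For stochastic processes, Kozen
\cite{K07} gave the rule
\begin{equation}
\frac{\exists e\ \phi(e)\qquad\forall e\ \phi(e)\Rightarrow\phi(\tau(e))}
{\phi(e^*)}.\label{eqn:rule}
\end{equation}
Here $\tau(e)=a+Re$ is a continuous affine map on a Banach space, $e^*$ is its
fixpoint, and $\phi$ is a closed property. His main theorem is that the rule is
valid when $R$ has spectral radius less than $1$.

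The rule has since been applied to Markov chains and Markov decision processes
\cite{KR09}, used in machine-checked proofs \cite{CertRL}, and related to
quantitative equational logic \cite{MPP21}. These treatments all assume that
the map is contractive or eventually contractive, so that the iterates of a
witness converge to $e^*$.

In this paper we show that convergence is not needed, and that the correct
hypothesis depends on the logical form of $\phi$. Say that $\phi$ has
\emph{width $k$} if it is a disjunction of at most $k$ closed convex
properties. The coinduction hypotheses in the examples of \cite{K07} all have
width $1$. Let $\Theta_k$ be the set of all eigenvalues of $k\times k$
substochastic matrices. We prove that \eqref{eqn:rule} is valid at width $k$
whenever
\[
I-\mu R\ \text{ is invertible for all }\mu\in\Theta_k
\]
(Theorem \ref{thm:main}). The sets $\Theta_k$ increase to a dense subset of the
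closed unit disk, and with the whole disk in place of $\Theta_k$ this is
Kozen's hypothesis. On the spaces of bounded functions used in \cite{K07}, the
condition is necessary as well, for every $R$ and every $k$ (Theorem
\ref{thm:exact}). In an arbitrary Banach space it is equivalent to a form of
the rule that tolerates small errors (Theorem \ref{thm:stable}). For
power-bounded operators, such as Markov operators, we obtain an exact criterion
in terms of eigenvalues alone. Finally, Kozen asked for rules that handle
unbounded expectations. We show that for monotone maps and pointwise closed
properties, the rule is valid exactly when the fixpoint is unique (Theorem
\ref{thm:monotone}).

The closest earlier work concerns a single invariant convex set. Such sets were
studied for matrices by Elsner \cite{Elsner82} and by Feldman and McGuire
\cite{FM15}, and for operators on Banach spaces by Badea, Calderaro, Noor, and
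Viana Reis \cite{BCNV26}. The case $k=1$ of Theorem \ref{thm:main} can be
obtained from Pringsheim's theorem, as used in \cite{BCNV26}, and from the mean
ergodic theorem. Those arguments take averages along an orbit, which a
disjunction does not permit; the new cases are $2\leq k<\infty$. The connection
between stochastic matrices and invariant polygons is due to Dmitriev and
Dynkin \cite{DD46}, and complements of polygons appear as invariants of
expanding linear loops in \cite{FLOOPW19}. Theorem \ref{thm:exact} relies on a
theorem of Nasseri \cite{Nasseri14}. For unbounded expectations, Hark et al.\
\cite{HKGK20} and Kura, Unno, and Tsukada \cite{KUT26} give rules for proving
lower bounds, the latter by way of uniqueness of fixpoints. Theorem
\ref{thm:monotone} extends that approach from inequalities to arbitrary
pointwise closed properties.

\section{An Example}
\label{sec:example}

Three players $0,1,2$ take turns flipping a coin of bias $q$, $0<q\leq1$, and
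the first to see heads wins. The following procedure returns the winner.
\begin{verbatim}
    int Winner(q) {
       if (Flip(q)) return 0;
       else return (Winner(q) + 1) mod 3;
    }
\end{verbatim}
Let $H_j(q)$ be the probability that player $j$ wins, and let
$\omega=\exp(2\pi i/3)$. The three probabilities are encoded by
$z=H_0+\omega H_1+\omega^2H_2$, since $H_j=(1+2\re(\omega^{-j}z))/3$. The
program shows that $z$ is a fixpoint of
\[
\tau(z)(q)\ =\ q+(1-q)\,\omega\,z(q).
\]
Regard $\tau$ as a map on the bounded complex functions on $(0,1]$ with the
supremum norm. Its unique fixpoint is $z^*(q)=q/(1-(1-q)\omega)$. The spectrum
of its linear part is the segment from $0$ to $\omega$, so the spectral radius
is $1$ and the theorem of \cite{K07} does not apply. In fact, the iterates of
the constant function $1$ all stay at distance at least $1$ from $z^*$.

The rule can indeed fail here. Let $\phi_j(z)$ say that player $j$ wins at
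least half the time in the limit of small $q$; that is,
\[
\liminf_{q\to0}\ \re(\omega^{-j}z(q))\ \geq\ 1/4.
\]
Each $\phi_j$ is closed and convex, and $\tau$ carries $\phi_j$ into
$\phi_{(j+1)\bmod3}$. Thus $\phi_0\vee\phi_1\vee\phi_2$ is preserved by $\tau$
and holds of the constant $1$. It is false of $z^*$, which tends to $0$ with
$q$.

This counterexample has three clauses. It will follow from Theorem
\ref{thm:main} that there is none with fewer: for this process the rule is
valid for every property of width $2$, whatever the witness.

The same thing happens for maps that expand. If $\tau(z)=\frac32iz$ on
$\complexes$, then every nonzero orbit tends to infinity. Nevertheless the rule
is valid at width $3$, and it first fails at width $4$.

\section{A Coinduction Principle for Disjunctions}
\label{sec:coind}

Let $B$ be a complex Banach space and $R$ a bounded linear operator on $B$ with
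spectrum $\sigma(R)$. We write $B'$ for the dual of $B$ and $R'$ for the
adjoint of $R$. Real spaces are covered by complexification. Let
$\tau(e)=a+Re$, and let $e^*$ be a fixpoint of $\tau$. We identify a property
with the set of points satisfying it, and we agree that every closed set has
width $\infty$. The rule is \emph{valid at width $k$} if every nonempty $\phi$
of width $k$ with $\tau(\phi)\subseteq\phi$ contains $e^*$. Translation does
not affect width, so in the proofs of this section and the next we take $e^*=0$
and $\tau=R$.

A square matrix with nonnegative entries is \emph{stochastic} if its row sums
are $1$ and \emph{substochastic} if they are at most $1$. With $\Theta_k$ as in
Section \ref{sec:intro}, put
\[
\Lambda_k=\set{\lambda\neq0}{1/\lambda\in\Theta_k},\qquad
\Lambda_\infty=\set{\lambda}{|\lambda|\geq1}.
\]
We have $\Theta_1=[0,1]$ and $\Theta_2=[-1,1]$, and $\Theta_3$ is the union of
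$[-1,1]$ with the triangle with vertices $1,\omega,\omega^2$. For $k\geq2$,
stochastic matrices already yield all of $\Theta_k$, and this region was
determined explicitly by Karpelevi\v c \cite{Karp51}; see \cite{VG26} for a
recent proof. Our proofs need only the following elementary facts.
\begin{enumerate}
\item[(a)] Each $\Lambda_k$ is a closed subset of $\Lambda_\infty$ containing
$1$, and $s\Lambda_k\subseteq\Lambda_k$ for real $s\geq1$.
\item[(b)] For finite $k$, the points of $\Lambda_k$ of modulus $1$ are the
roots of unity of order at most $k$. This is part of the Perron--Frobenius
theorem.
\item[(c)] Every $\lambda$ with $|\lambda|>1$ lies in $\Lambda_k$ for some
finite $k$, since circulant matrices show that $\Theta_k$ contains the convex
hull of the $k$th roots of unity.
\end{enumerate}

We begin with the obstruction to validity.

\begin{lemma}
\label{lem:obstruction}
Let $1\leq k\leq\infty$. If $R'$ has an eigenvalue in $\Lambda_k$, then the
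rule is not valid at width $k$. For finite $k$, there is a counterexample that
is a union of at most $k$ half-spaces.
\end{lemma}
\begin{proof}
Let $R'g=\lambda g$ with $\lambda\in\Lambda_k$ and $g(x_0)=1$ for some $x_0$.
For $k=\infty$, take $\phi=\set x{|g(x)|\geq1}$. For finite $k$, choose a
substochastic $M$ and a vector $z\in\complexes^k$, one of whose entries is $1$,
such that $Mz=\lambda^{-1}z$. The functionals $f_i=z_ig$ satisfy
\[
f_i(x)\ =\ \sum_jM_{ij}f_j(Rx).
\]
As $M$ is substochastic, $\re f_i(x)\geq1$ implies $\re f_j(Rx)\geq1$ for some
$j$. Thus $\phi=\bigcup_i\set x{\re f_i(x)\geq1}$ is preserved by $R$. It
contains $x_0$ but not $0$.
\end{proof}

The plan is to reverse this construction, recovering $M$ and the $f_i$ from an
arbitrary counterexample. The next lemma shows where the matrices come from.

\begin{lemma}
\label{lem:pullback}
Let $C_1,\dots,C_k$ be convex sets whose union is preserved by $R$, and let
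$f_1,\dots,f_k\in B'$ satisfy $\re f_i\geq1$ on $C_i$. Then there is a
stochastic matrix $M$ such that $\re\sum_jM_{ij}R'f_j\geq1$ on $C_i$ for each
$i$.
\end{lemma}
\begin{proof}
We choose row $i$ of $M$. If $C_i$ is empty, any row will do. Otherwise, for
$x\in C_i$ the point $Rx$ lies in some $C_j$, so the convex set
\[
A\ =\ \set{(\re f_1(Rx),\dots,\re f_k(Rx))}{x\in C_i}\ \subseteq\ \reals^k
\]
is disjoint from $Q=(-\infty,1)^k$. Hence there is a nonzero $m\in\reals^k$
with $m\cdot y\geq m\cdot w$ for all $y\in A$ and $w\in Q$. Since $m\cdot w$ is
bounded above on $Q$, the entries of $m$ are nonnegative, and we may scale them
to sum to $1$. Then $m\cdot y\geq\sup_{w\in Q}m\cdot w=1$ on $A$. Take $m$ as
row $i$.
\end{proof}

We would like a tuple $(f_1,\dots,f_k)$ that is left fixed by this operation.
The matrix depends on the tuple, and the admissible tuples form an unbounded
set on which $R'$ may expand, so Kakutani's theorem does not apply directly.
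The following lemma deals with this. It enlarges a resolvent parameter in small
steps, a device familiar from the theory of monotone operators \cite{Minty62}.
Here the resolvent need not be single-valued, so we solve for all the steps at
once.

We use the Kakutani--Fan--Glicksberg theorem \cite{Fan52,Glicksberg52}: if $K$
is a nonempty compact convex subset of a Hausdorff locally convex space, and
$\Phi$ assigns to each point of $K$ a nonempty convex subset of $K$ and has
closed graph, then $g\in\Phi(g)$ for some $g\in K$.

\begin{lemma}
\label{lem:fix}
Let $Y$ be a separable Banach space and $F\subseteq Y'$ a nonempty
weak$^*$-closed convex set. Let $\TT$ be a convex norm-compact set of adjoints
of bounded operators on $Y$. Suppose that
\begin{enumerate}
\item[\rm(i)] for each $f\in F$ there is $T\in\TT$ with $Tf\in F$;
\item[\rm(ii)] there is a constant $c$ such that
$\norm f\leq c\norm{f+s(f-Tf)}$ for all $f\in Y'$, $T\in\TT$, and $s\geq0$.
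\end{enumerate}
Then $Tf=f$ for some $f\in F$ and $T\in\TT$.
\end{lemma}
\begin{proof}
Fix $h\in F$ and $0<\alpha<1$ such that $\alpha c\leq1/2$ and
$\alpha\norm T\leq1/2$ for all $T\in\TT$. Let $N\geq1$. For $0\leq j\leq N$,
put
\[
\rho_j=2^{N-j}\norm h,\qquad K_j=\set{f\in F}{\norm f\leq\rho_j}.
\]
Each $K_j$ is convex and weak$^*$-compact and contains $h$.

Let $y_1,y_2,\dots$ be dense in the unit ball of $Y$. Then
$(\sum_n2^{-n}|f(y_n)|^2)^{1/2}$ is an inner product norm on $Y'$ that induces
the weak$^*$ topology on bounded sets. Let $\pi_j:Y'\to K_j$ be the nearest
point map for this norm. It is the identity on $K_j$. It is nonexpansive for
the inner product norm, hence weak$^*$-continuous on bounded sets.

Let $K=K_0\times\dots\times K_{N-1}$. For $g=(g_0,\dots,g_{N-1})\in K$, set
$g_N=h$, and let $\Phi(g)$ consist of all tuples
$(\hat g_0,\dots,\hat g_{N-1})$ such that
\begin{align*}
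\hat g_0&=\alpha Tg_0+(1-\alpha)g_1&&\text{for some $T\in\TT$ with $Tg_0\in F$,}\\
\hat g_j&=\pi_j(\alpha g_0+(1-\alpha)g_{j+1})&&\text{for $1\leq j<N$.}
\end{align*}
We have $\hat g_0\in F$ and $\norm{\hat g_0}\leq\rho_0/2+\rho_1=\rho_0$, so
$\Phi(g)\subseteq K$. The set $\Phi(g)$ is nonempty by (i), and it is convex
because $\TT$ and $F$ are. The graph of $\Phi$ is weak$^*$-closed, since $\TT$
is compact, $F$ is weak$^*$-closed, and $(T,f)\mapsto Tf$ is jointly continuous
for $T\in\TT$ and $f$ in a bounded set with the weak$^*$ topology. Thus there
exists $g\in\Phi(g)$. Let $T$ be the corresponding operator, and write $f=g_0$.

We claim that for $1\leq j\leq N$,
\begin{equation}
f+s_j(f-Tf)=g_j,\qquad\text{where }s_j=\frac\alpha{(1-\alpha)^j}.
\label{eqn:ladder}
\end{equation}
For $j=1$ this is a rearrangement of $f=\alpha Tf+(1-\alpha)g_1$. Suppose it
holds for some $j<N$. By (ii), $\norm f\leq c\rho_j$, so
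\[
\norm{\alpha f+(1-\alpha)g_{j+1}}\ \leq\ \rho_j/2+\rho_{j+1}\ =\ \rho_j.
\]
The point $\alpha f+(1-\alpha)g_{j+1}$ is also in $F$, so it is in $K_j$ and is
not moved by $\pi_j$. Therefore $g_j=\alpha f+(1-\alpha)g_{j+1}$. Substituting
this in \eqref{eqn:ladder}, subtracting $\alpha f$, and dividing by $1-\alpha$
gives the claim for $j+1$.

Taking $j=N$ and using (ii) again, we have found for each $N$ some $f_N\in F$
and $T_N\in\TT$ with
\[
\norm{f_N}\leq c\norm h,\qquad\norm{f_N-T_Nf_N}\leq(1+c)\norm h/s_N.
\]
Along a subsequence, $f_N$ converges weak$^*$ to some $f\in F$ and $T_N$
converges in norm to some $T\in\TT$. Since $s_N\to\infty$, we get $Tf=f$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}
\label{thm:main}
Let $\tau(e)=a+Re$, where $R$ is a bounded linear operator on a Banach space.
\begin{enumerate}
\item[\rm(i)] Let $1\leq k\leq\infty$. If $\sigma(R)\cap\Lambda_k=\emptyset$,
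then $\tau$ has a unique fixpoint $e^*$, and the rule is valid at width $k$.
\item[\rm(ii)] Let $1\leq k<\infty$. Suppose that $\sup_n\norm{R^n}<\infty$ and
that $\tau$ has a fixpoint $e^*$. Then the rule is valid at width $k$ if and
only if no root of unity of order at most $k$ is an eigenvalue of $R'$.
\end{enumerate}
\end{theorem}
\begin{proof}
In (i) the fixpoint is $(I-R)^{-1}a$, since $1\in\Lambda_k$. The case
$k=\infty$ is Kozen's theorem \cite{K07}, so let $k$ be finite. We show that in
either setting, if the rule fails at width $k$, then $R'$ has an eigenvalue in
$\Lambda_k$. This proves (i), because eigenvalues of $R'$ lie in $\sigma(R)$.
Together with (b) and Lemma \ref{lem:obstruction} it proves (ii), because there
the eigenvalues of $R'$ have modulus at most $1$.

Give $B^k$ the norm $\sum_i\norm{x_i}$. For a stochastic $k\times k$ matrix
$M$, define an operator $R_M$ on $B^k$ by
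\[
(R_Mx)_j=\sum_iM_{ij}Rx_i,\qquad\text{so that}\qquad
(R_M'f)_i=\sum_jM_{ij}R'f_j.
\]
We claim that there is a constant $c$ such that for all stochastic $M$ and all
$0\leq t<1$,
\begin{equation}
U_{t,M}=(1-t)(I-tR_M)^{-1}\ \text{ exists, and }\ \norm{U_{t,M}}\leq c.
\label{eqn:abel}
\end{equation}
In case (ii) this follows from the Neumann series, as
$\norm{R_M^n}\leq\norm{R^n}$. In case (i), putting $M$ in triangular form shows
that $I-tR_M$ is similar to a triangular operator matrix with diagonal entries
$I-t\mu R$, where $\mu\in\sigma(M)$. These are invertible for $0\leq t\leq1$,
because $t\mu\in\Theta_k$. Thus $(I-tR_M)^{-1}$ exists on the compact set of
all pairs $(t,M)$ with $0\leq t\leq1$. It is continuous there, hence bounded.

Now suppose that $\phi=C_1\cup\dots\cup C_k$ is preserved by $R$, where the
$C_i$ are closed and convex, $x_0\in\phi$, and $0\notin\phi$. Each $U_{t,M}$ is
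a $k\times k$ matrix of operators on $B$. Let $B_0$ be the smallest closed
subspace of $B$ that contains $x_0$ and is invariant under $R$ and all entries
of all the $U_{t,M}$. It is separable, since $U_{t,M}$ depends continuously on
$(t,M)$. Put $Y=B_0^k$,
\[
F=\set{(f_1,\dots,f_k)\in Y'}{\re f_i\geq1\text{ on }C_i\cap B_0\text{ for each }i},
\]
and let $\TT$ be the set of adjoints of the restrictions of the $R_M$ to $Y$.
The set $F$ is convex and weak$^*$-closed. It is nonempty by the Hahn--Banach
theorem, and $0\notin F$ because $x_0\in\phi\cap B_0$. The set $\TT$ is convex
and compact, being an affine image of the set of stochastic matrices. Condition
(i) of Lemma \ref{lem:fix} is Lemma \ref{lem:pullback} applied in $B_0$.
Condition (ii) follows from \eqref{eqn:abel}, since for $t=s/(1+s)$ the
operator $U_{t,M}$ preserves $Y$ and is the inverse of $I+s(I-R_M)$. We obtain
a stochastic $M$ and a nonzero $f\in Y'$ such that $f\circ R_M=f$ on $Y$.

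Next we pass from $Y$ back to $B^k$. Extend $f$ to a bounded functional
$\tilde f$ on $B^k$, and let $f_t=\tilde f\circ U_{t,M}$ for $0<t<1$. These
functionals are uniformly bounded, agree with $f$ on $Y$, and satisfy
\[
f_t-R_M'f_t\ =\ \frac{1-t}t\,(\tilde f-f_t).
\]
Any weak$^*$ cluster point $g=(g_1,\dots,g_k)$ as $t\to1$ is therefore nonzero
and satisfies $R_M'g=g$.

Finally, let $W\subseteq B'$ be the span of $g_1,\dots,g_k$. Since
$g_i=R'(\sum_jM_{ij}g_j)$, we have $W\subseteq R'W$, and equality holds by
dimension. On $W^k$ the operator $R_M'$ is the Kronecker product of $M$ with
$R'|_W$, and it has eigenvalue $1$. Thus $\mu\lambda=1$ for some eigenvalue
$\mu$ of $M$ and some eigenvalue $\lambda$ of $R'$. This $\lambda$ is in
$\Lambda_k$.
\end{proof}

As in \cite{K07}, the result can be written as a proof rule that allows several
unwindings at a time.

\begin{theorem}
\label{thm:rule}
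Let $\phi_1,\dots,\phi_k$ be closed convex properties, and let $n\geq1$. If
$\lambda^n\notin\Lambda_k$ for all $\lambda\in\sigma(R)$, then the inference
\[
\frac{\exists e\ \bigvee_i\phi_i(e)\qquad
\forall i\ \forall e\ \ \phi_i(e)\Rightarrow\bigvee_j\phi_j(\tau^n(e))}
{\bigvee_i\phi_i(e^*)}
\]
is sound.
\end{theorem}
\begin{proof}
Since $1\notin\sigma(R)$, the fixpoint $e^*$ exists. The map $\tau^n$ fixes
$e^*$, and its linear part $R^n$ has spectrum
$\set{\lambda^n}{\lambda\in\sigma(R)}$. Apply Theorem \ref{thm:main}(i).
\end{proof}

The claims of Section \ref{sec:example} follow. The set $\Lambda_2$ consists of
the real numbers of modulus at least $1$, so it misses the segment from $0$ to
$\omega$. The reciprocal of $\frac32i$ lies in $\Theta_4$ but not in
$\Theta_3$, whose points on the imaginary axis have modulus at most $1/\sqrt3$.

For another application, let $P$ be an irreducible positive recurrent Markov
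chain on a countable set, with stationary distribution $\pi$ and period $d>1$.
(Finite aperiodic chains are treated coinductively in \cite{KR09}.) Consider
properties of probability distributions that are closed in total variation and
preserved by $x\mapsto xP$. Then \emph{the rule is valid at width $k$ if and
only if $k$ is less than the smallest prime factor $p$ of $d$}.

To see this, translate by $\pi$ and apply Theorem \ref{thm:main}(ii) to
$Rx=xP$ on the summable sequences with sum $0$. An eigenvector of $R'$ is
represented by a bounded nonconstant function $g$ with $Pg=\lambda g+b$ for a
constant $b$. If $\lambda=1$, integrating against $\pi$ gives $b=0$, and then
$g$ is constant by recurrence, a contradiction. If $\lambda\neq1$ and
$|\lambda|=1$, we can make $b=0$ by adding a constant to $g$. Since $P^{nd}g$
converges pointwise, $\lambda^d=1$, so $\lambda$ has order at least $p$. For a
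counterexample of width $p$, merge the cyclic classes of the chain modulo $p$,
and take the property of being concentrated on one of the merged classes.

\section{Necessity}
\label{sec:necessity}

Lemma \ref{lem:obstruction}, applied to multiplication by a scalar, shows that
no point can be removed from $\Lambda_k$ in Theorem \ref{thm:main}(i). On the
spaces where expectations live, more is true: the hypothesis is necessary for
each individual operator.

Observe first that if $\sigma(R)$ meets $\Lambda_k$, then so does its boundary.
Indeed, if $\lambda$ is a point of $\sigma(R)\cap\Lambda_k$ of largest modulus,
then by (a), $s\lambda\notin\sigma(R)$ for all $s>1$.

\begin{theorem}
\label{thm:exact}
Let $B$ be the space of bounded measurable functions on a measurable space,
with the supremum norm. Let $\tau(e)=a+Re$ have a fixpoint $e^*$, and let
$1\leq k\leq\infty$. The rule is valid at width $k$ if and only if
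$\sigma(R)\cap\Lambda_k=\emptyset$.
\end{theorem}
\begin{proof}
Sufficiency is Theorem \ref{thm:main}(i). For necessity, $B$ is a commutative
unital $C^*$-algebra, hence of the form $C(K)$ with $K$ compact Hausdorff. It
is a Grothendieck space \cite{Ando61}; that is, weak$^*$-convergent sequences
in $B'$ converge weakly. Nasseri \cite{Nasseri14} proved that for any bounded
operator on a Grothendieck space of the form $C(K)$, every boundary point of
the spectrum is an eigenvalue of the adjoint. So if $\sigma(R)$ meets
$\Lambda_k$, then $R'$ has an eigenvalue in $\Lambda_k$, and Lemma
\ref{lem:obstruction} applies.
\end{proof}

The theorem also holds for real-valued functions, since the point $x_0$ in
Lemma \ref{lem:obstruction} can be taken real, and for weighted supremum norms,
which give isometric spaces. The case $k=\infty$ is the converse of Kozen's
theorem. By (b) and (c), the rule is valid on these spaces for all finite
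disjunctions of closed convex properties exactly when the spectral radius is at
most $1$ and the spectrum contains no root of unity. Moreover, if it fails at a
finite width $k$, then it fails for a disjunction of $k$ linear inequalities.

Some restriction on the space is needed in Theorem \ref{thm:exact}.
Multiplication by the variable on $L^2[0,1]$ has $1$ in its spectrum, but all
orbits tend to $0$, so the rule is valid at every width. Likewise, power
boundedness cannot be dropped from Theorem \ref{thm:main}(ii). For
multiplication by the variable on $L^2[1,2]$, the adjoint has no eigenvalues,
but $\set e{e\geq1}$ is a convex counterexample. However, the spectral
condition becomes exact in every space if we allow a small error in the
coinduction step.

\begin{theorem}
\label{thm:stable}
Let $B$ be any complex Banach space, let $\tau(e)=a+Re$ have a fixpoint $e^*$,
and let $k$ be finite. Then $\sigma(R)\cap\Lambda_k=\emptyset$ if and only if
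there exists $\eps>0$ such that $e^*$ belongs to every nonempty $\phi$ of width
$k$ satisfying
\begin{equation}
\dist(\tau(e),\phi)\ \leq\ \eps\norm{e-e^*}\qquad\text{for all }e\in\phi.
\label{eqn:approx}
\end{equation}
\end{theorem}
\begin{proof}
Suppose that $\sigma(R)\cap\Lambda_k=\emptyset$, but that for each $n\geq1$
there is a counterexample $\phi_n=C_{n,1}\cup\dots\cup C_{n,k}$ with
$\eps=1/n$. After scaling, $\dist(0,\phi_n)=1$. Fix a nonprincipal ultrafilter
on the positive integers. Let $\hat B$ be the ultrapower of $B$, that is, the
Banach space of bounded sequences modulo those that tend to $0$ along the
ultrafilter. Let $\hat R$ be the operator induced by $R$. Inverses pass to the
ultrapower, so $\sigma(\hat R)\subseteq\sigma(R)$.

Let $D_i\subseteq\hat B$ be the convex set of classes of bounded sequences with
$x_n\in C_{n,i}$ for almost all $n$. The union $D$ of the $D_i$ consists of the
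classes of bounded sequences with $x_n\in\phi_n$ for almost all $n$. It is
nonempty, its elements have norm at least $1$, and it is preserved by $\hat R$
because of \eqref{eqn:approx}. The closure of $D$ contradicts Theorem
\ref{thm:main}(i).

Conversely, suppose that $\sigma(R)$ meets $\Lambda_k$, and let $\eps>0$. Take
$\lambda\in\Lambda_k$ on the boundary of $\sigma(R)=\sigma(R')$. Such a point
is an approximate eigenvalue, so there is $g\in B'$ with $\norm g=1$ and
$\norm{R'g-\lambda g}\leq\eps/2$. Choose $u$ with $g(u)=1$ and $\norm u\leq2$,
and put
\[
Sx\ =\ Rx-(R'g-\lambda g)(x)\,u.
\]
Then $\norm{S-R}\leq\eps$ and $S'g=\lambda g$. By Lemma \ref{lem:obstruction},
$S$ preserves a nonempty set of width $k$ not containing $0$. This set
satisfies \eqref{eqn:approx}.
\end{proof}

Two consequences are worth noting when $\sigma(R)\cap\Lambda_k=\emptyset$. The
rule remains valid at width $k$ for any map $\tilde\tau$, affine or not, with
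$\norm{\tilde\tau(e)-\tau(e)}\leq\eps\norm{e-e^*}$ for all $e$. Also, if a
nonempty $\phi$ of width $k$ is preserved by $\tau$ up to an absolute error
$\delta$, then $\dist(e^*,\phi)\leq\delta/\eps$, since otherwise
\eqref{eqn:approx} would hold with $e^*\notin\phi$.

\section{Unbounded Expectations}
\label{sec:unbounded}

The spectral radius of a positive operator belongs to its spectrum. By Theorem
\ref{thm:exact}, a positive operator of spectral radius at least $1$ in a
weighted supremum norm therefore violates the rule already at width $1$. To
treat running times in general, we change the topology instead.

Let $X$ be a set, let $l\leq u$ be functions $X\to[-\infty,\infty]$, and let
$V=\set e{l\leq e\leq u}$. This is a complete lattice, and it is compact in the
topology of pointwise convergence. By the Knaster--Tarski theorem
\cite{Tarski55}, a monotone map $\tau:V\to V$ has a least fixpoint $e^*$ and a
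greatest fixpoint $e^{**}$; moreover, $\tau(v)\leq v$ implies $e^*\leq v$, and
$v\leq\tau(v)$ implies $v\leq e^{**}$. We do not assume that $\tau$ is affine
or continuous. The proof below uses the minimal invariant set technique of
metric fixpoint theory \cite{Kirk65}.

\begin{theorem}
\label{thm:monotone}
Let $\tau:V\to V$ be monotone. Every nonempty pointwise closed
$\phi\subseteq V$ preserved by $\tau$ contains an element $e$ with
$e^*\leq e\leq e^{**}$. Consequently, \eqref{eqn:rule} is valid for all
pointwise closed $\phi\subseteq V$ if and only if $\tau$ has only one fixpoint
in $V$.
\end{theorem}
\begin{proof}
By compactness and Zorn's lemma, $\phi$ has a minimal nonempty closed subset
$\psi$ preserved by $\tau$. Let $v=\sup\psi$. The closed set
$\set{e\in\psi}{e\leq\tau(v)}$ contains $\tau(\psi)$ by monotonicity, so it is
nonempty and preserved by $\tau$. By minimality it is all of $\psi$. Thus
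$v\leq\tau(v)$, and so $v\leq e^{**}$. Dually, $\inf\psi\geq e^*$. This proves
the first statement, and with it the validity of the rule when $e^*=e^{**}$. If
$e^*\neq e^{**}$, then $\{e^{**}\}$ is a counterexample.
\end{proof}

For example, suppose that at each state $x$ a controller picks an action from a
nonempty set $D_x$. Each action $p$ is a discrete subprobability distribution
on next states, the missing mass being the probability of halting. The optimal
expected running time $e^*$ is the least fixpoint in $[0,\infty]^X$ of
\begin{equation}
\tau(e)(x)\ =\ 1+\inf_{p\in D_x}\sum_yp(y)e(y).\label{eqn:bellman}
\end{equation}

\begin{corollary}
\label{cor:runtime}
Let $\tau$ be given by \eqref{eqn:bellman}, and suppose that $e^*$ is finite at
every state. Let $\phi$ be pointwise closed and preserved by $\tau$. If $\phi$
has a witness $e$ with $0\leq e\leq Ce^*$ for some constant $C$, then
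$\phi(e^*)$.
\end{corollary}
\begin{proof}
We may take $C\geq1$. Then $\tau(Ce^*)=1+C(e^*-1)\leq Ce^*$, so $\tau$
preserves $V=\set e{0\leq e\leq Ce^*}$. By Theorem \ref{thm:monotone} applied
to $\phi\cap V$, it suffices to show that every fixpoint $v\in V$ satisfies
$v\leq e^*$. Uniqueness of this kind is known in dynamic programming
\cite{YB15}, and the argument is short.

Given $0<\eps<1$, choose one action at each state so that the resulting kernel
$P$ satisfies $1-\eps+Pe^*\leq e^*$. Iterating this inequality shows that
$w=\sum_{m\geq0}P^m1$ is at most $e^*/(1-\eps)$. Since $\tau(w)\leq1+Pw=w$, we
have $e^*\leq w$. From $v\leq1+Pv$ we get $v\leq w+P^nv\leq w+CP^nw$. The last
term is $C$ times the tail of a convergent series, so
$v\leq w\leq e^*/(1-\eps)$. Now let $\eps\to0$.
\end{proof}

Here too the conclusion cannot be reached by iterating the witness. Let the
states be $0,1,2,\dots$. From a state $n\geq1$ the process counts down and
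halts after exactly $n$ steps. At state $0$ the controller picks $n\geq1$, and
the process moves to $n$ with probability $1/n$ and otherwise halts. Then
$e^*(n)=n$ for $n\geq1$, and $e^*(0)=2$. The $m$th iterate of the zero function
has value $\min(m,n)$ at $n\geq1$, so every iterate after the zeroth has value
$1$ at state $0$. Thus $e^*$ is not even a pointwise cluster point of the
iterates, yet Corollary \ref{cor:runtime} applies with the zero function as
witness.

\section{Is This Still Coinduction?}
\label{sec:why}

Kozen justified the name by ordering the nonempty closed sets by reverse
inclusion and viewing the closure of $\tau(\phi)$ as a functor of $\phi$. Its
coalgebras are the nonempty closed properties preserved by $\tau$. An affine
image of a convex set is convex, so this functor restricts to the sets of width
$k$. Validity at width $k$ says that $\{e^*\}$ is the final coalgebra of the
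restricted functor. The rule thus has the same meaning as before, and Theorem
\ref{thm:exact} identifies, for each operator on a space of bounded measurable
functions, the widths at which $\{e^*\}$ is final.

\section{Future Work}
\label{sec:future}

Lemma \ref{lem:pullback} uses linearity in an essential way. Theorem
\ref{thm:stable} covers small nonlinear perturbations, but we do not know the
right hypothesis at width $k$ for a general nonlinear map.

Theorem \ref{thm:monotone} requires $\tau$ to be defined on all functions in an
order interval, which is natural for discrete distributions. Intervals of
measurable functions need not be pointwise compact, and it would be useful to
have a version for controlled processes with continuous distributions.

Kozen also asked whether the optimal strategy for simulating one biased coin
with another is decidable. Our results do not settle that question.

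\end{document}
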